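\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\wt}{\widetilde}
\begin{document}

\title{The Mean Field Games System: A Single Poll Determines the Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The second order mean field games system (MFGS) is considered for an unknown game. The only data are the density and the value function at the initial time. The interaction is assumed to have a nonzero local part. For a generic initial density of finite smoothness, this one pair of functions is shown to determine a general nonseparable Hamiltonian, analytic in the momentum and the density. It also determines either the external potential or the convolution kernel of the nonlocal interaction, and it determines both under a condition which can be checked from the data. The whole equilibrium, including the terminal payoff, is then determined as well. No lateral data, monotonicity or smallness are used. A H\"older stability estimate is proved for the coefficients of the quadratic model.
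\end{abstract}

\section{Introduction}

Klibanov \cite{K} proposed to supplement the mean field games system (MFGS) with the value function at the initial time, which can be collected by polling the players. He proved that this poll, together with the initial density and the terminal payoff, determines the equilibrium with Lipschitz stability. Here, as in the preceding work \cite{KA}, the game is supposed to be known. In applications, however, the Hamiltonian and the interaction are the least known parts of the model. We show that the same poll determines them too.

The MFGS was introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC}. It couples a backward Bellman equation for the value function $u$ with a forward Fokker--Planck equation for the density $p$ of the players. For a known game, uniqueness with both functions given at $t=0$ is in \cite{BC}, and H\"older stability is in \cite{KLL}.

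Two groups of results on unknown games are closest to ours. The first group uses one equilibrium and the Bukhgeim--Klibanov method \cite{BK}, see \cite{K2,ILY,KL}. The data consist of a snapshot and of lateral Cauchy data over a time interval. The unknowns are spatial coefficients in front of known terms, and the nonlocal kernel is either absent or known and of a special form. The second group starts with Liu, Mou and Zhang \cite{LMZ}, see also \cite{RSW}. It recovers analytic costs from polls for infinitely many initial densities, by repeated linearization at a trivial solution.

We use one poll and no observations at positive times. Our results are these.

\begin{enumerate}
\item The pair $(p,u)|_{t=0}$ determines an analytic local Hamiltonian $H_0(x,\nabla u,p)$. A poll in an arbitrary open set determines $H_0$ over that set. A full poll also recovers the potential or the nonlocal kernel, and then the future of the game (Theorems 4.1 and 4.2).
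\item If the initial density may be varied, then the polls determine an arbitrary smooth dependence on the local and nonlocal interactions, up to a term which does not affect the players' choices (Corollary 4.1).
\item For the quadratic model of \cite{K} with linear interactions, the recovery of the coefficients from one poll is H\"older stable (Theorem 5.1).
\end{enumerate}

It may seem impossible that one function of $n$ variables determines a function of $2n+1$ variables. The explanation is that the game is infinitely smooth while the crowd is not. The small scale variations of the density leave a trace in the value function, and the successive terms of this trace reveal the time derivatives of the equilibrium. Three difficulties have to be overcome.

\begin{enumerate}
\item There is only one solution, so one cannot differentiate with respect to the data.
\item The potential and the nonlocal term are smooth, and leave no trace in the leading term. They first appear in the terms of orders $-6$ and $-8$, mixed with the other unknowns.
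\item At $t=0$ the Hamiltonian is evaluated only on an $n$-dimensional graph.
\end{enumerate}

Several ideas are borrowed. Recovery from a symbol which solves a Riccati equation is the boundary determination method of Lee and Uhlmann \cite{LU}. We paralinearize as Alazard and M\'etivier \cite{AM} did for the Dirichlet-to-Neumann operator, using the calculus of Bony \cite{B}. That one irregular input can replace many inputs is known for linear equations, see \cite{HLO}. The Carleman estimate of subsection 3.4 is of the classical type of \cite{LM,K}.

\textbf{Remark 1.1.} \emph{We work on the torus, and we do not try to minimize the Sobolev index $s$ below. The two main hypotheses, the finite smoothness of the density and the presence of a local interaction, cannot be dropped, see Remark 4.2.}

Section 2 states the problem. Section 3 contains a representation of the poll and the other tools. Uniqueness is proved in section 4, and H\"older stability in section 5.

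\section{Statement of the Problem}

Let $n\ge2$, $\Omega=\mathbb R^n/2\pi\mathbb Z^n$ and $Q_T=\Omega\times(0,T)$. We choose the unit of time so that the diffusion coefficient equals one. The MFGS in $Q_T$ is
\begin{align}
u_t+\Delta u+H(x,t,\nabla u,p,Y)&=0,\label{hj}\\
p_t-\Delta p+\nabla\cdot\big(p\,H_q(x,t,\nabla u,p,Y)\big)&=0,\label{fp}
\end{align}
where
\[
Y(x,t)=\int_\Omega K(x,y)p(y,t)\,dy .
\]
A \emph{game} is a pair $(H,K)$. The kernel $K$ is of class $C^\infty$ and may be vector valued. The function $H(x,t,q,z,Y)$ is of class $C^\infty$ for $z>0$, and we assume:

\begin{enumerate}
\item[(H1)] $H$ and its derivatives are real analytic in $q\in\mathbb R^n$, the matrix $H_{qq}$ is positive definite, and $H_q=0$ at $q=0$.
\item[(H2)] If $n=2$, then $H$ depends on $q$ only through $|q|$.
\end{enumerate}

The model of \cite{K} is $H=\frac12\varkappa^2(x)|q|^2+G(x,t,Y,z)$. It is covered when its data are smooth and $\varkappa\ne0$. So are congestion models such as $H=|q|^2/(2z^\alpha)+G$.

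An \emph{equilibrium} is a solution $(u,p)\in C^{2,1}(\overline Q_T)$ of (\ref{hj}), (\ref{fp}) with $p>0$. No terminal condition is prescribed, and a game may have many equilibria. For existence results see, e.g., \cite{LL,CLLP}. The data are
\begin{equation}
p(x,0)=p_0(x),\qquad u(x,0)=u_0(x).\label{data}
\end{equation}

\textbf{Single Poll Problem.} \emph{Given the functions (\ref{data}) for one equilibrium of an unknown game, find the game and the equilibrium.}

Fix a number $s>n/2+20$. We write $H^\tau=H^\tau(\Omega)$, $\|\cdot\|=\|\cdot\|_{L^2(\Omega)}$ and $D=-i\nabla$.

\textbf{Definition 2.1.} \emph{A function $p_0\in H^s$ is called rough if
\[
\chi(x)\psi(D)p_0\notin H^{s+1/2}
\]
for every nonzero $\chi\in C^\infty(\Omega)$ and every nonzero $\psi\in C^\infty(\mathbb R^n\setminus0)$ homogeneous of degree zero.}

Thus $p_0$ gains half a derivative at no point and in no direction. Lemma 3.2 shows that this is the typical situation in $H^s$.

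Along an equilibrium we absorb the nonlocal term by setting
\[
\cH(x,t,q,z)=H(x,t,q,z,Y(x,t)).
\]
The presence of a local interaction is expressed by the condition
\begin{equation}
\cH_z(x,0,\nabla u_0(x),p_0(x))\neq0\quad\text{on a dense subset of }\Omega.\label{nd}
\end{equation}
Either sign is allowed, so this is not a monotonicity condition.

\section{A Representation of the Poll and a Carleman Estimate}

\subsection{Paradifferential operators}

For an integer $r\ge0$, let $\Gamma^m_r$ be the set of symbols $\sigma(x,\xi)$ which are positively homogeneous of degree $m$ in $\xi\neq0$ and all of whose $\xi$-derivatives are $C^r$ in $x$. Let $T_\sigma$ be Bony's paradifferential operator. An operator has order $m$ if it maps $H^\tau$ boundedly to $H^{\tau-m}$ for all $\tau$. Put
\[
\sigma\#\sigma'=\sum_\alpha\frac1{\alpha!}\,\partial_\xi^\alpha\sigma\,D_x^\alpha\sigma' .
\]
We use the following standard facts \cite{B,M}, see also \cite{AM} for the periodic setting.

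\begin{enumerate}
\item[(P1)] If $\sigma\in\Gamma_0^m$, then $T_\sigma$ has order $m$. Also $\partial_jT_\sigma=T_{i\xi_j\sigma+\partial_j\sigma}$ and $T_\sigma\psi(D)=T_{\sigma\psi}$. If $\chi\in C^\infty(\Omega)$, then $T_\chi-\chi$ is smoothing.
\item[(P2)] If $\sigma\in\Gamma^m_r$ and $\sigma'\in\Gamma_r^{m'}$, then $T_\sigma T_{\sigma'}-T_{\sigma\#\sigma'}$ has order $m+m'-r$, where the sum is restricted to $|\alpha|<r$.
\item[(P3)] If $F$ is smooth and $U\in H^s$ is a real vector function, then $F(x,U)-T_{F_U(x,U)}U\in H^{s+20}$.
\item[(P4)] Let $P_\lambda=\varphi(D/\lambda)$, where $\varphi\in C_c^\infty(\mathbb R^n\setminus0)$ is radial and nonzero. Then $\|P_\lambda T_af-aP_\lambda f\|\le C\lambda^{-\tau-1}\|a\|_{C^1}\|f\|_{H^\tau}$ for $a=a(x)$ and $\lambda\ge1$.
\end{enumerate}

The corresponding bounds are uniform on bounded sets of symbols and functions.

\subsection{Rough densities}

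\textbf{Lemma 3.1.} \emph{Let $p_0$ be rough, $O\subset\Omega$ be open and $\sigma\in\Gamma_1^{-k}$. If $T_\sigma p_0\in H^{s+k+1/2}_{loc}(O)$, then $\sigma(x,\xi)=0$ for all $x\in O$, $\xi\ne0$.}

\textbf{Proof.} Suppose not. Choose a nonzero product $\chi(x)\psi(\xi)$ supported in the open set $\{x\in O,\ \sigma\ne0\}$. Let $\chi_1\in C_c^\infty(O)$ equal one on the support of $\chi$. By (P1) and (P2), the operator $T_{\chi\psi/\sigma}\,\chi_1T_\sigma-\chi\psi(D)$ has order $-1$. Hence $\chi\psi(D)p_0\in H^{s+1/2}$, a contradiction. $\square$

Consider the random probability density
\begin{equation}
p_0=\overline p+\kappa\sum_{m\in\mathbb Z^n\setminus0}|m|^{-s-1/4-n/2}\zeta_me^{im\cdot x}\in H^s.\label{rand}
\end{equation}
Here $\overline p$ is any smooth positive probability density, and $\kappa>0$ is so small that $p_0$ is always positive. The $\zeta_m$ are uniform on the unit circle and independent apart from the relation $\zeta_{-m}=\overline{\zeta_m}$.

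\textbf{Lemma 3.2.} \emph{(a) Let $\psi_1,\dots,\psi_L$ be linearly independent smooth functions of $\xi\neq0$, homogeneous of degree $-k$. For almost every density (\ref{rand}) there is a number $C$ such that
\begin{equation}
\sum_l\|\sigma_l\|\le C\lambda^{s+k+1/4}\|P_\lambda T_\sigma p_0\|+C\lambda^{-1/4}\label{quant}
\end{equation}
for all dyadic $\lambda\ge1$ and all $\sigma=\sum_l\sigma_l(x)\psi_l(\xi)$ with $\|\sigma_l\|_{C^1}\le1$.}

\emph{(b) Almost every density (\ref{rand}) is rough and has no vanishing Fourier coefficient. The same is true for a residual set of positive probability densities in $H^s$.}

\textbf{Proof.} (a) Let $w_l=\lambda^{s+k+1/4}P_\lambda\psi_l(D)(p_0-\overline p)$. This function has $O(\lambda^n)$ nonzero Fourier coefficients, each of size $O(\lambda^{-n/2})$. The mean values $G_{ll'}$ of $w_l\overline{w_{l'}}$ over $\Omega$ are deterministic Riemann sums. As $\lambda\to\infty$, they converge to a positive definite Gram matrix.

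For $m\ne0$, the $m$-th Fourier coefficient of $w_l\overline{w_{l'}}$ is a combination of the variables $\zeta_{j+m}\overline{\zeta_j}$. Each of them is orthogonal, in the probability space, to all the others except at most one. Hence this coefficient has second moment $O(\lambda^{-n})$, and
\[
\mathbb E\|w_l\overline{w_{l'}}-G_{ll'}\|_{H^{-1}}^2\le C\lambda^{-n}\sum_{0<|m|\le C\lambda}|m|^{-2}\le C\lambda^{-2}\log(2\lambda).
\]
By the Borel--Cantelli lemma, this norm is almost surely $O(\lambda^{-1/2})$ for dyadic $\lambda$. Testing against $\sigma_l\overline{\sigma_{l'}}$, we get
\[
\sum_l\|\sigma_l\|^2\le C\Big\|\sum_l\sigma_lw_l\Big\|^2+C\lambda^{-1/2}.
\]
Now (P4) and the smoothness of $\overline p$ give (\ref{quant}).

(b) Take countably many nonzero products $\chi\psi$ such that every nonempty open subset of $\Omega\times S^{n-1}$ contains the support of one of them. By the proof of Lemma 3.1, it suffices to check Definition 2.1 for these. If $\chi\psi(D)p_0\in H^{s+1/2}$, then the right hand side of (\ref{quant}) with $\sigma=\chi\psi$ tends to zero, which is impossible. So (\ref{rand}) is almost surely rough.

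Consequently each closed set $\{f:\|\chi\psi(D)f\|_{H^{s+1/2}}\le N\}$ has empty interior among the functions $f\in H^s$ of integral one. The Baire theorem applies. The claims about Fourier coefficients are immediate. $\square$

\subsection{The representation of the poll}

Given an equilibrium, define
\[
b=\cH_q,\qquad c=p\,\cH_{qq},\qquad e=p\,\cH_{qz},\qquad g=\cH_z,
\]
where the derivatives are evaluated at $(x,t,\nabla u,p)$. Set
\[
\mathfrak b=i(b+e)\cdot\xi+\nabla\cdot(b+e),\qquad \mathfrak c=-\xi\cdot c\xi+i(\nabla\cdot c)\cdot\xi .
\]
Consider the Riccati equation
\begin{equation}
2|\xi|^2\Lambda=g+(\partial_t+\Delta+2i\xi\cdot\nabla+b\cdot\nabla+ib\cdot\xi)\Lambda-\Lambda\#\mathfrak b-\Lambda\#(\mathfrak c\#\Lambda).\label{ric}
\end{equation}
We take $\Lambda=\Lambda_2+\dots+\Lambda_8$, where $\Lambda_k(x,t,\xi)$ is homogeneous of degree $-k$, and impose (\ref{ric}) in the degrees $0,-1,\dots,-6$. This defines the symbols recursively:
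\begin{equation}
\Lambda_2=\frac g{2|\xi|^2},\qquad 2|\xi|^2\Lambda_{k+2}=\partial_t\Lambda_k+R_k,\quad 1\le k\le6 .\label{rec}
\end{equation}
Here $\Lambda_1=0$, and $R_k$ is a polynomial in $\xi$ and in the $(x,\xi)$-derivatives of $\Lambda_2,\dots,\Lambda_{k+1},b,c,e$. No time derivative is taken in $R_k$.

\textbf{Theorem 3.1.} \emph{For every equilibrium with $p_0\in H^s$,
\begin{equation}
u_0-T_{\Lambda|_{t=0}}\,p_0\in H^{s+17/2}.\label{rep}
\end{equation}
The norm of this function is bounded uniformly when the game ranges over a bounded subset of $C^\infty$, the pair $(u,p)$ is bounded in $C([0,T];H^{s+1}\times H^s)$, and $p$ is bounded away from zero.}

\textbf{Proof.} We use repeatedly that the Duhamel integral of the heat equation maps $L^\infty_tH^\tau$ to $C_tH^{\tau+3/2}$.

Suppose that $(\nabla u,p)\in L^\infty_tH^\tau$ for some $\tau\ge0$. These functions are bounded, so the nonlinear terms $H$ and $pH_q$ also belong to $L^\infty_tH^\tau$. Solve (\ref{hj}) backward and (\ref{fp}) forward. We obtain $(\nabla u,p)\in C_tH^{\min(s,\tau+1/2)}$ on a slightly shorter interval starting at $t=0$. Iterate from $\tau=0$, and then differentiate the equations in $t$. For every $T_1<T$ this gives
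\begin{equation}
\partial_t^j(\nabla u,p)\in C([0,T_1];H^{s-2j}),\qquad 0\le j\le10.\label{reg}
\end{equation}
Thus $\partial_t^j\partial_x^\alpha(b,c,e,g)$ are continuous for $2j+|\alpha|\le20$. The symbol $\Lambda_k$ contains only derivatives with $2j+|\alpha|\le k-2$, so $\Lambda_k\in\Gamma_{14}^{-k}$.

The function $\cH$ is smooth in $(x,q,z)$. Therefore (P3) turns the MFGS into
\[
u_t+\Delta u+T_{ib\cdot\xi}u+T_gp=f_1,\qquad p_t-\Delta p+T_{\mathfrak b}p+T_{\mathfrak c}u=f_2,
\]
with $f_1,f_2\in L^\infty(0,T_1;H^{s+19})$. The function $v=u-T_\Lambda p$ satisfies
\begin{equation}
v_t+\Delta v=(T_\Lambda T_{\mathfrak c}-T_{ib\cdot\xi})v-\mathcal Rp+f_1-T_\Lambda f_2,\label{veq}
\end{equation}
where
\[
\mathcal R=T_g+T_{\partial_t\Lambda}+T_\Lambda\Delta+\Delta T_\Lambda+T_{ib\cdot\xi}T_\Lambda-T_\Lambda T_{\mathfrak b}-T_\Lambda T_{\mathfrak c}T_\Lambda .
\]
Apply (P1), and (P2) with $r=7$. Modulo an operator of order $-7$, the symbol of $\mathcal R$ is the difference of the two sides of (\ref{ric}). Hence $\mathcal R$ has order $-7$, and $\mathcal Rp\in L^\infty_tH^{s+7}$.

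The operator acting on $v$ in the right hand side of (\ref{veq}) has order one. Solving (\ref{veq}) backward, we gain half a derivative at each step until we reach $v(\cdot,0)\in H^{s+17/2}$. All bounds used are uniform as stated. $\square$

We now isolate the highest time derivatives in the symbols. For $\omega=\xi/|\xi|$, a vector field $B$ and a matrix field $M$, put
\[
L(B,M)=B\cdot\nabla g-g\,\nabla\cdot B+2g\,\omega\cdot(\nabla B)\omega+\tfrac12g^2\,\omega\cdot M\omega .
\]
Let $\mathcal A_J$ be the set of polynomials, with universal coefficients depending on $\xi$, in the $x$-derivatives of
\[
\partial_t^jg,\ \partial_t^je\quad(j\le J),\qquad \partial_t^jb,\ \partial_t^jc\quad(j<J).
\]

\textbf{Lemma 3.3.} \emph{For $J=0,1,2$,}
\begin{equation}
(2|\xi|^2)^{J+2}\Lambda_{2J+4}-\partial_t^{J+1}g-L(\partial_t^Jb,\partial_t^Jc)\in\mathcal A_J.\label{struct}
\end{equation}

\textbf{Proof.} The terms of degrees $-1$ and $-2$ in (\ref{ric}) are
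\begin{align*}
2|\xi|^2\Lambda_3&=(2i\xi\cdot\nabla-ie\cdot\xi)\Lambda_2,\\
2|\xi|^2\Lambda_4&=(2i\xi\cdot\nabla-ie\cdot\xi)\Lambda_3+(\partial_t+\Delta+b\cdot\nabla)\Lambda_2-\Lambda_2\nabla\cdot(b+e)\\
&\quad-\sum_j\partial_{\xi_j}\Lambda_2\;\partial_{x_j}(b+e)\cdot\xi+\Lambda_2^2\;\xi\cdot c\xi .
\end{align*}
Since $\partial_{\xi_j}\Lambda_2=-2\xi_j\Lambda_2/|\xi|^2$, this proves (\ref{struct}) for $J=0$. It also shows that $\Lambda_2,\Lambda_3\in\mathcal A_0$.

We have $\partial_t\mathcal A_{J-1}\subset\mathcal A_J$ and $b,c\in\mathcal A_1$. So (\ref{rec}) gives $\Lambda_k\in\mathcal A_J$ for $k\le2J+3$. For $J\ge1$ it follows that $2|\xi|^2\Lambda_{2J+4}-\partial_t\Lambda_{2J+2}\in\mathcal A_J$. Differentiating (\ref{struct}) for $J-1$ in time, we obtain (\ref{struct}) for $J$. $\square$

\subsection{The Carleman estimate}

\textbf{Lemma 3.4.} \emph{Let $v,\mu$ have norms at most $N$ in $C^{2,1}(\overline Q_T)$, and let $\mu_t-\Delta\mu=\nabla\cdot f$. Assume that $\|v(\cdot,0)\|_{H^2}+\|\mu(\cdot,0)\|\le\varepsilon\le1$ and that, for every $t$,
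\[
\|v_t+\Delta v\|+\|f\|\le N(\|\nabla v\|+\|\mu\|+\varepsilon).
\]
Then for every $T_1<T$ there are $C,\theta>0$, independent of $v,\mu,\varepsilon$, such that}
\[
\|\nabla v\|_{L^2(Q_{T_1})}+\|\mu\|_{L^2(Q_{T_1})}\le C\varepsilon^\theta .
\]

\textbf{Proof.} Let $\Phi=\lambda e^{-\nu t}$ with $\lambda\ge e^{\nu T}$. Suppose that $y$ vanishes at $t=0$ and $t=T$, and put $w=e^\Phi y$, $S=\Delta-\Phi'$. Integration by parts gives
\[
\int_0^T\|w_t+Sw\|^2dt\ge\int_0^T\big(\|Sw\|^2+\Phi''\|w\|^2\big)dt .
\]
Also $\|\nabla w\|^2\le\|Sw\|\,\|w\|+|\Phi'|\,\|w\|^2$ and $\Phi''=\nu|\Phi'|\ge\nu^2$. Hence
\begin{equation}
\nu\int_0^T\|\nabla y\|^2e^{2\Phi}dt\le2\int_0^T\|y_t+\Delta y\|^2e^{2\Phi}dt.\label{carl}
\end{equation}
The energy estimate for $\mu$ is
\begin{equation}
\|\mu(\cdot,t)\|^2\le C\varepsilon^2+C\int_0^t\|\nabla v\|^2d\tau.\label{en}
\end{equation}
Take $T_2\in(T_1,T)$ and a smooth $\chi(t)$ with $\chi=1$ on $[0,T_2]$ and $\chi(T)=0$. Apply (\ref{carl}) to $y=\chi\,(v-v(\cdot,0))$. Use (\ref{en}) and the fact that $\Phi$ decreases. For a fixed large $\nu$ we obtain
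\[
\int_0^{T_2}\|\nabla v\|^2e^{2\Phi}dt\le C\varepsilon^2e^{2\lambda}+Ce^{2\Phi(T_2)} .
\]
Thus $\|\nabla v\|^2_{L^2(Q_{T_1})}\le C\varepsilon^2e^{2\lambda}+Ce^{-\lambda/C}$. Optimize in $\lambda$ and use (\ref{en}) again. $\square$

\section{Uniqueness}

Consider two games with equilibria $(u_1,p_1)$ and $(u_2,p_2)$. A tilde denotes the first quantity minus the second. For an open set $O\subset\Omega$, introduce the graph
\[
\Sigma=\{(x,\nabla u_0(x),p_0(x)):x\in O\},\qquad u_0=u_1(\cdot,0).
\]
We call a smooth function $\phi(x,q,z)$ \emph{flat} if it vanishes on $\Sigma$ with all its derivatives.

\textbf{Theorem 4.1.} \emph{Let both equilibria have the same rough initial density $p_0$, and let the first one satisfy (\ref{nd}). Assume that $u_1(\cdot,0)=u_2(\cdot,0)$ in $O$.}

\emph{(a) The functions $\wt\cH_q|_{t=0}$ and $\wt\cH_z|_{t=0}$ are flat.}

\emph{(b) If $O=\Omega$, then $\wt p_t|_{t=0}=0$, and there are constants $c_0,c_1$ such that $\wt\cH|_{t=0}-c_0$ and $\wt\cH_t|_{t=0}-c_1$ are flat.}

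The following lemma resolves the third difficulty listed in section 1.

\textbf{Lemma 4.1.} \emph{Under the assumptions of Theorem 4.1, every smooth function $\phi(x,q,z)$ which vanishes on $\Sigma$ is flat.}

\textbf{Proof.} By Theorem 3.1,
\begin{equation}
u_0\in H^{s+2},\qquad u_0-T_{\Lambda_2}p_0\in H^{s+3}.\label{lead}
\end{equation}
Multiplying $\phi$ by a function from $C_c^\infty(O)$, we may assume that $\phi(x,\nabla u_0,p_0)=0$ in $\Omega$. By (P3),
\[
T_{\phi_z}p_0+T_{\phi_q}\cdot\nabla u_0\in H^{s+20}.
\]
The second term lies in $H^{s+1}$. So Lemma 3.1 gives $\phi_z=0$ on $\Sigma$. Now (\ref{lead}) and (P2) imply $T_{i(\phi_q\cdot\xi)\Lambda_2}\,p_0\in H^{s+2}$. By Lemma 3.1, $g\phi_q=0$. Hence $\phi_q=0$ on $\Sigma$ by (\ref{nd}), and $\phi_x=0$ on $\Sigma$ by the chain rule. The same argument applies to each derivative of $\phi$. $\square$

\textbf{Proof of Theorem 4.1.} In this proof all quantities are evaluated at $t=0$ and $x\in O$, after the indicated differentiations. By Theorem 3.1,
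\[
\sum_{k=2}^8T_{\wt\Lambda_k}p_0\in H^{s+17/2}_{loc}(O).
\]
Multiply this by $\chi\in C_c^\infty(O)$. By (P1) and (P2), $\sum_kT_{\chi\wt\Lambda_k}p_0\in H^{s+17/2}$. If $k$ were the first index with $\chi\wt\Lambda_k\ne0$, then $T_{\chi\wt\Lambda_k}p_0$ would belong to $H^{s+k+1/2}$, contrary to Lemma 3.1. Thus
\begin{equation}
\wt\Lambda_k=0,\qquad k=2,\dots,8.\label{symb}
\end{equation}

Consider the following assertion.
\begin{itemize}
\item[$(I_J)$] For $j<J$, one has $\partial_t^j\nabla\wt u=0$, and the functions $\partial_t^j\wt\cH_q$, $\partial_t^j\wt\cH_z$ are flat. For $j\le J$, one has $\partial_t^j\wt g=0$.
\end{itemize}
Since $\wt\Lambda_2=0$, assertion $(I_0)$ holds. We prove that $(I_J)$ implies $(I_{J+1})$ for $J=0$ and, if $O=\Omega$, also for $J=1,2$.

\emph{Step 1. The first time derivatives which may differ.} By $(I_J)$ and successive differentiations of (\ref{fp}), we have $\partial_t^j\wt p=0$ for $j\le J$. Let $w=\partial_t^J\wt u$. If $J=0$, then $w=0$. If $J\ge1$, then (\ref{hj}) and $(I_J)$ give
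\begin{equation}
w=-\phi(x,\nabla u_0,p_0),\qquad\phi=\partial_t^{J-1}\wt\cH .\label{w}
\end{equation}
Here $\phi_q$ and $\phi_z$ are flat. By induction on $|\alpha|$, we get $\partial^\alpha w=-(\partial_x^\alpha\phi)(x,\nabla u_0,p_0)$. Hence $w$ is smooth, and so is the function
\[
h(x,q,z)=\partial_t^J\wt\cH(x,0,q,z)+\cH_{1,q}(x,0,q,z)\cdot\nabla w(x).
\]
The chain rule shows that $\partial_t^j(\wt b,\wt c,\wt e)=0$ for $j<J$ and that, on $\Sigma$,
\begin{equation}
\partial_t^J\wt g=h_z,\quad \partial_t^J\wt e=p_0h_{qz},\quad B:=\partial_t^J\wt b=h_q,\quad M:=\partial_t^J\wt c=p_0h_{qq}.\label{jets}
\end{equation}

\emph{Step 2. The main identity.} By $(I_J)$ and (\ref{jets}), $h_z$ vanishes on $\Sigma$. By Lemma 4.1 it is flat, so $\partial_t^J\wt e=0$. Thus every element of $\mathcal A_J$ takes the same value for both equilibria. Lemma 3.3 and (\ref{symb}) give
\begin{equation}
\partial_t^{J+1}\wt g+L(B,M)=0\quad\text{for all }\omega\in S^{n-1}.\label{main}
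\end{equation}
In view of (\ref{nd}), the number $\omega\cdot(4\nabla B+gM)\omega$ is independent of $\omega$. Equivalently, for every symmetric matrix $S$ of trace zero,
\begin{equation}
S:(4\nabla B+gM)=S:\big(4h_{qx}+4h_{qq}\nabla^2u_0+p_0\cH_{1,z}h_{qq}\big)=0.\label{trl}
\end{equation}

\emph{Step 3. The function $h$ is affine in $q$.} We use roughness once more. Identity (\ref{trl}) has the form $F(x,\nabla u_0,p_0,\nabla^2u_0)=0$ with a smooth $F$. By (\ref{lead}),
\[
\nabla u_0\in H^{s+1},\qquad \nabla^2u_0+T_{g\,\omega\otimes\omega/2}\,p_0\in H^{s+1}.
\]
Multiply $F$ by a cutoff supported in $O$ and apply (P3), (P2) and Lemma 3.1. Write $A=h_{qq}$ on $\Sigma$. Since $h_z$ is flat, the result is
\[
S:\big[(g+p_0\cH_{1,zz})A-2g\,(A\omega)\otimes\omega\big]=0\quad\text{for all }\omega .
\]
Fix a point where $g\ne0$. There $S:((A\omega)\otimes\omega)$ is independent of $\omega$. In an orthonormal basis in which $A=\mathrm{diag}(a_1,\dots,a_n)$, this gives $a_iS_{ii}=a_jS_{jj}$ for all $i,j$ and all $S$ of trace zero.

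If $n\ge3$, then $A=0$. By (\ref{nd}) and Lemma 4.1, $h_{qq}$ is flat. By analyticity, $q\mapsto h(x,q,p_0(x))$ is affine.

If $n=2$, then $a_1+a_2=0$. The same reasoning shows that $q\mapsto h(x,q,p_0(x))$ is harmonic in $\mathbb R^2$. By (H2), this function has only the angular modes $0$ and $\pm1$. So it is affine in this case too.

\emph{Step 4. Conclusion.} Step 3 gives $M=0$ and allows us to compute $B$ at $q=0$. By (H1),
\begin{equation}
B=\cH_{1,qq}(x,0,0,p_0(x))\,\nabla w(x).\label{B}
\end{equation}
If $J=0$, then $B=\nabla w=0$. Let $J\ge1$ and $O=\Omega$. By (\ref{trl}), the trace free symmetric part $\nabla^\circ B$ of $\nabla B$ vanishes. Integration by parts on the torus gives
\begin{equation}
\|\nabla^\circ B\|^2=\tfrac12\|\nabla B\|^2+\big(\tfrac12-\tfrac1n\big)\|\nabla\cdot B\|^2.\label{korn}
\end{equation}
Hence $B$ is constant. By (\ref{B}), it vanishes at a maximum point of $w$. So $B=0$, and $\nabla w=0$ since $\cH_{1,qq}$ is invertible.

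In both cases $h=\partial_t^J\wt\cH$. The function $h_z$ is flat by Step 2, and $h_q$ is flat by Lemma 4.1. Finally, (\ref{main}) gives $\partial_t^{J+1}\wt g=0$. This is $(I_{J+1})$.

Assertion $(I_1)$ contains (a). If $O=\Omega$, we have shown that $\wt p_t=0$ and that the functions (\ref{w}) are constant for $J=1,2$. Lemma 4.1 now gives (b). $\square$

We apply Theorem 4.1 to games of the form
\begin{equation}
H=H_0(x,q,z)+V(x)+Y,\qquad Y=W*p,\label{class}
\end{equation}
where $H_0(x,\cdot,\cdot)$ is real analytic in $\mathbb R^n\times(0,\infty)$ for each $x$. We normalize
\[
H_0(x,0,1)=0,\qquad\int_\Omega V\,dx=\int_\Omega W\,dx=0 .
\]
The first condition only separates $H_0$ from $V$. The other two remove additive constants, which change neither $p$ nor $\nabla u$.

\textbf{Theorem 4.2.} \emph{Let two games of the form (\ref{class}) and their equilibria satisfy the assumptions of Theorem 4.1. Then
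\[
H_{0,1}(x,q,z)=H_{0,2}(x,q,z)\quad\text{for all }x\in O,\ q\in\mathbb R^n,\ z>0 .
\]
Assume next that $O=\Omega$ and that one of the following conditions holds:}
\begin{enumerate}
\item[(i)] \emph{$W_1=W_2$;}
\item[(ii)] \emph{$V_1=V_2$, and no Fourier coefficient of $p_0$ vanishes;}
\item[(iii)] \emph{the function $\Delta p_0-\nabla\cdot(p_0H_{0,q}(x,\nabla u_0,p_0))$ has no vanishing Fourier coefficient other than its mean.}
\end{enumerate}
\emph{Then $V_1=V_2$, $W_1=W_2$ and $(u_1,p_1)=(u_2,p_2)$ in $\overline Q_T$. In particular, the terminal payoffs coincide.}

\textbf{Remark 4.1.} \emph{By Lemma 3.2, roughness and the condition on $p_0$ in (ii) are generic. They do not depend on the games. The function in (iii) equals $p_t(\cdot,0)$, and it is determined by the data because $H_0$ is.}

\textbf{Proof.} Let $x\in O$. By Theorem 4.1(a), all $(q,z)$-derivatives of $\wt H_0$ of positive order vanish at $(x,\nabla u_0(x),p_0(x))$. Analyticity and the normalization give $\wt H_0(x,\cdot,\cdot)=0$.

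Let $O=\Omega$. By Theorem 4.1(b),
\[
\wt V+\wt W*p_0=c_0,\qquad \wt W*p_t(\cdot,0)=c_1 .
\]
Integrating over $\Omega$, we find $c_0=c_1=0$. Each of the conditions (i)--(iii) now implies $\wt W=0$ and $\wt V=0$.

So both pairs solve the same MFGS. Subtracting the equations, we see that $v=\wt u$ and $\mu=\wt p$ satisfy the assumptions of Lemma 3.4 with $\varepsilon=0$. Hence $\nabla\wt u=0$ and $\wt p=0$ in $Q_T$. Then $\wt u_t=0$ by (\ref{hj}), so $\wt u=0$. $\square$

With many polls, neither the form (\ref{class}) nor analyticity in $z$ is needed. For a measure $\mu$ write $K\mu(x)=\int K(x,y)\,d\mu(y)$.

\textbf{Corollary 4.1.} \emph{Let $H_1,H_2$ be independent of $t$, and let $H_{1,z}$ vanish nowhere. Assume that for every rough positive probability density $p_0$ the two games have equilibria with the same data (\ref{data}). Then, for every probability measure $\mu$, the function
\[
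H_1(x,q,z,K_1\mu(x))-H_2(x,q,z,K_2\mu(x))
\]
is independent of $(x,q,z)$.}

\textbf{Proof.} Let first $\mu=p_0\,dx$ with a rough $p_0$. By Theorem 4.1(b) and analyticity in $q$, the gradient of this function vanishes at $(x,q,p_0(x))$ for all $x,q$. Given any $x$, $z>0$ and $\mu$, Lemma 3.2 provides rough densities which converge weakly to $\mu$ and whose values at $x$ converge to $z$. It remains to pass to the limit. $\square$

\textbf{Remark 4.2.} \emph{Uniqueness fails for every smooth positive $p_0$. Indeed, let $H=\frac12|q|^2+f(z)+V+W*p$ with arbitrary $f$ and $W$. The pair $u=\log p_0$, $p=p_0$ is an equilibrium if
\[
V=-\Delta u-\tfrac12|\nabla u|^2-f(p_0)-W*p_0 .
\]
All these games have the same poll. Condition (\ref{nd}) cannot be omitted either: for $H=\frac12\varkappa^2(x)|q|^2$ and any $p_0$, the poll $u_0=0$ is compatible with every $\varkappa$.}

\section{H\"older Stability}

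We now consider the model of \cite{K} with linear local and nonlocal interactions,
\begin{equation}
H=\tfrac12a(x)|q|^2+g(x)z+V(x)+Y,\qquad a=\varkappa^2,\label{quad}
\end{equation}
with an arbitrary smooth scalar kernel $K(x,y)$. Put $F(x,t)=V(x)+Y(x,t)$. Errors are allowed in both functions (\ref{data}).

\textbf{Theorem 5.1.} \emph{For almost every density $p_0$ in (\ref{rand}) the following holds. Let $\mathcal B$ be a bounded subset of $C^\infty$, and let $N>1$. Consider two games (\ref{quad}) and their equilibria such that $p_1(\cdot,0)=p_0$ and, for $i=1,2$,
\[
(a_i,g_i,V_i,K_i)\in\mathcal B,\qquad a_i,\ |g_i|,\ p_i\ge1/N,\qquad \|(u_i,p_i)\|_{C([0,T];H^{s+1}\times H^s)}\le N .
\]
Let $\varepsilon=\|\wt u(\cdot,0)\|+\|\wt p(\cdot,0)\|$. Then
\begin{equation}
\|\wt a\|_{L^\infty}+\|\wt g\|_{L^\infty}+\|\nabla\wt F(\cdot,0)\|_{L^\infty}+\|\nabla\wt F_t(\cdot,0)\|_{L^\infty}\le C\varepsilon^\theta .\label{st1}
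\end{equation}
If, in addition, $K_1=K_2$ and $\int_\Omega\wt V\,dx=0$, then for every $T_1<T$
\begin{equation}
\|\wt V\|_{L^\infty}+\|\nabla\wt u\|_{L^2(Q_{T_1})}+\|\wt p\|_{L^2(Q_{T_1})}\le C\varepsilon^\theta .\label{st2}
\end{equation}
The numbers $C,\theta>0$ depend only on $p_0,s,n,\mathcal B,N,T$ and, in (\ref{st2}), on $T_1$.}

\textbf{Proof.} By the a priori bounds, we may assume that $\varepsilon$ is close to zero. Call a function \emph{small} if its $L^2$ norm is at most $C\varepsilon^\theta$, where $C$ and $\theta$ may change from line to line. All functions are evaluated at $t=0$. The bounds (\ref{reg}) are uniform. So, by interpolation, each small function below is also small in $L^\infty$, together with all its $x$-derivatives which occur in the argument.

Each $\Lambda_k$ is a finite sum $\sum_l\sigma_l(x)\psi_l(\xi)$ with universal linearly independent $\psi_l$, and the $\sigma_l$ are bounded in $C^1$. Fix a density $p_0$ for which (\ref{quant}) holds for these seven families. A symbol is called small if its coefficients $\sigma_l$ are. By Theorem 3.1 and (P1),
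\[
\sum_{k=2}^8T_{\wt\Lambda_k}p_0=f_1+f_2,\qquad\|f_1\|\le C\varepsilon,\quad\|f_2\|_{H^{s+17/2}}\le C .
\]
Suppose that $\wt\Lambda_j$ is small for $j<k$. Then
\[
\|P_\lambda T_{\wt\Lambda_k}p_0\|\le C\varepsilon^\theta+C\lambda^{-s-k-1/2}.
\]
By (\ref{quant}), the coefficients of $\wt\Lambda_k$ have norms at most $C\lambda^{s+k+1/4}\varepsilon^\theta+C\lambda^{-1/4}$. Optimizing in $\lambda$, we see that $\wt\Lambda_k$ is small. Thus $\wt\Lambda_2,\dots,\wt\Lambda_8$ are small. In particular, $\wt g$ is small.

For the games (\ref{quad}), we have $b=a\nabla u$, $c=apI$, $e=0$ and $g_t=0$. Let $J\in\{0,1,2\}$, and assume that $\partial_t^j\wt b$ and $\partial_t^j\wt c$ are small for $j<J$. Put $B=\partial_t^J\wt b$ and $M=\partial_t^J\wt c$. By Lemma 3.3, the symbol $L(B,M)$, formed with $g=g_1$, is small. The matrix $M$ is scalar, and $|g_1|\ge1/N$. Hence $\nabla^\circ B$ is small. By (\ref{korn}), $\nabla B$ is small.

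If $J=0$, then $B=\wt a\nabla u_1+a_2\nabla\wt u$ is $O(\varepsilon^\theta)$ at a critical point of $u_1$. So $B$ is small. Then the smallness of $L(B,M)$ shows that $M$ is small, and therefore so is $\wt a$.

If $J\ge1$, then $B-a_2\nabla\partial_t^J\wt u$ is small. Evaluating at a critical point of $\partial_t^J\wt u$, we find that $B$ is small. Hence $\nabla\partial_t^J\wt u$ is small. Also, $\partial_t^J\wt p$ is small by (\ref{fp}), and so $M$ is small.

This completes the induction. We have shown that $\wt a$, $\wt g$ and $\partial_t^j(\nabla\wt u,\wt p)$, $j\le2$, are small. Apply $\nabla$ and $\nabla\partial_t$ to the difference of the two equations (\ref{hj}). We obtain (\ref{st1}).

Finally, let $K_1=K_2$ and $\int_\Omega\wt V\,dx=0$. Then $\wt Y(\cdot,0)$ is small, and (\ref{st1}) shows that $\wt V$ is small. So $v=\wt u$ and $\mu=\wt p$ satisfy the assumptions of Lemma 3.4 with $C\varepsilon^\theta$ in place of $\varepsilon$. This gives (\ref{st2}). $\square$

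\end{document}
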